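# New mixed hybrid textures of the neutrino mass matrix and their complete classification under the cosmological mass bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Majorana neutrino mass matrices with a vanishing minor and two equal elements (type X), or with a vanishing element and two equal cofactors (type Y). There are ninety patterns of each type, thirty more than have been considered so far. We prove that all but six of the sixty new patterns can reproduce the oscillation data. We then decide all 180 patterns under the cosmological bound Σ ≤ 0.072 eV on the sum of the masses: exactly 24 of type X and 30 of type Y survive. Only 32 of the 106 patterns previously found viable are among them, and the other 22 survivors are new. No parameter scan is used.

## 1 Introduction

Oscillation experiments now determine θ₁₂, θ₁₃ and the two mass splittings at the percent level [1]. Within ΛCDM, DESI and CMB data limit the sum of the masses to Σ < 0.072 eV [2], and more recently to Σ < 0.0642 eV [3], at 95% CL with the prior Σ > 0. The Majorana mass matrix M still cannot be reconstructed from data, so it is useful to know which simple relations among its entries remain possible.

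Hybrid textures combine a zero with an equality. Those of M were introduced by Kaneko, Sawanaka and Tanimoto [4] and retested in [5, 6]. Those of M⁻¹ were studied in [7]. Singh [8] proposed the mixed types X and Y, listed sixty patterns of each, and found by a random scan that 56 and 50 are viable. That scan imposed no cosmological bound. Single zeros and single vanishing minors were analysed in [9, 10] and confronted with recent cosmology in [11], without an additional equality.

The list of [8] is incomplete. In an ordinary hybrid texture the equality cannot involve the position of the zero, which leaves 6 × 10 patterns. In a mixed texture the zero and the equality belong to different matrices, so there are 6 × 15 = 90 patterns of each type.

Label the flavors e, μ, τ by 1, 2, 3 and let C be the cofactor matrix of M. We write X(12|11,13) for C₁₂ = 0, M₁₁ = M₁₃ ≠ 0, and Y(12|11,13) for M₁₂ = 0, C₁₁ = C₁₃ ≠ 0. As in [8], a pattern is *viable* if it has a solution with the mixing angles and splittings in their 3σ ranges and the phases free. We prove the following.

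**Theorem 1.** Of the sixty patterns omitted in [8], the six patterns

X(11|11,23), Y(11|11,22), Y(11|11,23), Y(11|11,33), Y(23|22,23), Y(23|23,33)

are not viable for either ordering or any mass scale. All the others are viable, with lightest mass m₀ < 0.11 eV.

**Theorem 2.** If Σ ≤ 0.072 eV, exactly 54 of the 180 patterns are viable: the 24 of type X and the 30 of type Y in Table 2. If Σ ≤ 0.0642 eV, exactly 14 patterns of type X are viable, namely those in Table 2 with the zero at 22, 33 or 23.

Section 2 derives the general inequalities and a method for constructing solutions. Section 3 proves the theorems category by category. Section 4 summarizes the results.

## 2 Methodology

Masses are in meV. We write Δᵢⱼ = mᵢ² − mⱼ², s = sin θ₂₃ and c = cos θ₂₃, and NO and IO for the two orderings. In the flavor basis, up to rephasing, M = U diag(λ₁, λ₂, λ₃)Uᵀ with λᵢ = mᵢe^{iφᵢ}. Introduce the real orthonormal vectors

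$$u=(s_{13},\,c_{13}s,\,c_{13}c),\qquad w=(c_{13},\,-s_{13}s,\,-s_{13}c),\qquad v=(0,\,c,\,-s).$$

In the parametrization of [8], the columns of U are c₁₂w − s₁₂e^{−iδ}v, s₁₂w + c₁₂e^{−iδ}v and u. Hence

$$M=\lambda_3uu^T+\alpha ww^T+\beta(wv^T+vw^T)+\gamma vv^T,$$

$$\alpha=c_{12}^2\lambda_1+s_{12}^2\lambda_2,\quad \beta=s_{12}c_{12}(\lambda_2-\lambda_1)e^{-i\delta},\quad \gamma=(s_{12}^2\lambda_1+c_{12}^2\lambda_2)e^{-2i\delta}.$$

With ρ = c₁₃²λ₃ + s₁₃²α, the elements are

$$\begin{aligned}
M_{11}&=s_{13}^2\lambda_3+c_{13}^2\alpha, & M_{22}&=s^2\rho+c^2\gamma-2scs_{13}\beta,\\
M_{12}&=c_{13}[ss_{13}(\lambda_3-\alpha)+c\beta], & M_{33}&=c^2\rho+s^2\gamma+2scs_{13}\beta,\\
M_{13}&=c_{13}[cs_{13}(\lambda_3-\alpha)-s\beta], & M_{23}&=sc(\rho-\gamma)+(s^2-c^2)s_{13}\beta .
\end{aligned}\tag{1}$$

The matrix C/λ₃ is obtained from (1) by the replacement

$$(\lambda_3,\alpha,\beta,\gamma)\to(\epsilon,\gamma,-\beta,\alpha),\qquad \epsilon=(\alpha\gamma-\beta^2)/\lambda_3,\quad |\epsilon|=m_1m_2/m_3. \tag{2}$$

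Computing MM† gives

$$|\alpha|^2+|\beta|^2=m_1^2+s_{12}^2\Delta_{21},\quad |\gamma|^2-|\alpha|^2=g\equiv\Delta_{21}\cos2\theta_{12},\quad |\alpha\beta^*+\beta\gamma^*|=s_{12}c_{12}\Delta_{21}. \tag{3}$$

Let K = M for type X and K = M⁻¹ ∝ C for type Y, and put k_pq = |K_pq|. In both cases K has a vanishing cofactor and two equal entries; this duality is known from [9, 10]. Rephasing the lepton fields can remove the relative phase of any two distinct entries. The equality is therefore one real condition, the equality of two moduli (compare [12]). The vanishing cofactor gives

$$k_{23}^2=k_{22}k_{33},\qquad k_{13}k_{23}=k_{12}k_{33},\qquad k_{13}^2=k_{11}k_{33},\qquad k_{12}k_{13}=k_{11}k_{23} \tag{4}$$

for a zero at 11, 12, 22 and 23 respectively. If M is singular, no cofactor vanishes, because no entry of U does. Our type Y exclusions use cofactors and so include singular M.

**Table 1.** The 3σ ranges of NuFIT 7.0 (variant ATM-IC23) [1], and the larger ranges over which all exclusions are proved. Splittings are in meV².

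| | NO | IO | Used for exclusions |
|---|---|---|---|
| s₁₂² | 0.2875–0.3212 | 0.2872–0.3208 | 0.287–0.322 |
| s₁₃² | 0.02069–0.02400 | 0.02086–0.02405 | 0.0206–0.0241 |
| s² | 0.441–0.581 | 0.443–0.587 | 0.419–0.581 (NO), 0.413–0.587 (IO) |
| Δ₂₁ | 72.41–76.62 | 72.29–76.53 | 72–77 |
| Δ₃₁ (NO), Δ₂₃ (IO) | 2469–2563 | 2462–2574 | 2460–2570 (NO), 2460–2580 (IO) |

Complex conjugation preserves every pattern, so only cos δ matters. For NO the 3σ range of δ, from 117° to 406°, covers all values of cos δ. Leaving δ free therefore loses nothing in Theorem 2.

The exchange 2 ↔ 3, which we call the *mirror*, sends s² to 1 − s² and δ to δ + 180°. The exclusion ranges are mirror symmetric, and all our solutions have 0.445 ≤ s² ≤ 0.555. The zeros at 13 and 33 thus follow from those at 12 and 22.

IO requires Σ > 98. Hence Σ ≤ 72 implies NO with m₁ ≤ 9.15. We call such a spectrum *light*. For a light spectrum,

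$$m_2\le12.68,\quad 49.59\le m_3\le51.52,\quad |\epsilon|\le2.31,\quad |\beta|\le10.21,\quad 25.6\le g\le32.81, \tag{5}$$

where we used that m₁m₂/m₃ increases with m₁. We also need the following bound, valid whenever m₁ ≥ 0.984 m₂, and in particular for IO:

$$|M_{11}|\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3\ge0.336\,m_2-0.0241\,m_3. \tag{6}$$

### 2.1 One vanishing minor with two equal elements

Call the positions 11, 12, 13 the *first row* and 22, 23, 33 the *block*. The next lemma uses elementary bounds of the kind employed in [13].

**Lemma 1.** For a light spectrum, every first-row element of M has modulus below 13.06, and every block element has modulus above 13.1.

*Proof.* The squared norm of the first row is m₁² + |U_e2|²Δ₂₁ + s₁₃²Δ₃₁ ≤ 170.5 < 13.06².

Both |U_μ3|² and |U_τ3|² are at least 0.4089, so

$$|M_{22}|,\ |M_{33}|\ \ge\ 0.4089\sqrt{m_1^2+2460}-0.5911\sqrt{m_1^2+77}.$$

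The right side decreases with m₁ and exceeds 13.12 at m₁ = 9.15. Finally, for any NO spectrum the Cauchy–Schwarz inequality gives

$$|M_{23}|\ge c_{13}^2sc\,m_3-\tfrac12(1+s_{13}^2)m_2\ge0.48\,m_3-0.513\,m_2, \tag{7}$$

which exceeds 17 for a light spectrum. ∎

### 2.2 One vanishing element with two equal cofactors

**Lemma 2.** For a light spectrum, |C₁₁| exceeds the modulus of every block cofactor.

*Proof.* Use (1), (2) and (5). Since |c₁₃²ε + s₁₃²γ| ≤ 2.62, every block entry of C/λ₃ has modulus at most

$$0.581(|\alpha|+2.62)+0.1553\,|\beta|\le0.581|\alpha|+3.11 .$$

By (3) and Cauchy–Schwarz,

$$|C_{11}|/m_3\ge0.9759\sqrt{|\alpha|^2+25.6}-0.056\ge0.581|\alpha|+3.9 .\qquad∎$$

### 2.3 Construction of solutions

Put σ = −1 for type X and σ = +1 for type Y. A zero at pq and the moduli of K are given by

$$\sum_iU_{pi}U_{qi}\,m_i^{\sigma}e^{i\phi_i}=0,\qquad k_{rt}=\Big|\sum_iU_{ri}U_{ti}\,m_i^{-\sigma}e^{i\phi_i}\Big|. \tag{8}$$

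The first equation is solvable exactly when the lengths ℓᵢ = Aᵢmᵢ^σ, with Aᵢ = |U_pi U_qi|, form a triangle. The triangle fixes the phase differences up to a reflection. A parameter path on which the triangle inequalities hold therefore lifts to a path of matrices with that zero. The two lifts meet wherever the triangle is flat.

**Lemma 3.** Let a path of matrices with a given zero stay strictly inside the allowed ranges, including any bound on Σ. If the difference of two moduli of K has opposite signs at its ends, the pattern equating them is viable.

*Proof.* The matrices K⁻¹ with the given zero form a complex vector space, in which the strictly allowed ones form an open set. The locus where some entry of K vanishes is a complex hypersurface. Removing it does not disconnect any component of that open set. After moving the ends slightly, we may thus assume that no entry of K vanishes on the path. Now apply the intermediate value theorem. ∎

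We use two kinds of path. Let l, j and h denote the lightest, middle and heaviest states.

*Edges.* The edge Fᵢ is the set where ℓᵢ is the sum of the other two lengths. For i = l or h, the ratio of that sum to ℓᵢ is strictly monotone in m₀. Wherever such an edge exists, it is therefore a continuous graph over the remaining parameters.

*Vertical segments.* Here only m₀ varies. The triangle inequalities for l and h are monotone. The one for j reads f ≡ Σ_{i≠j} Aᵢ(mᵢ/mⱼ)^σ ≥ Aⱼ, and df/dm₀² has the sign of

$$\sigma\Big[\Theta-(m_l/m_h)^{2-\sigma}\Big],\qquad \Theta=\frac{A_l(m_j^2-m_l^2)}{A_h(m_h^2-m_j^2)} . \tag{9}$$

For type Y, f has no interior minimum, so a vertical segment is allowed whenever its ends are. For type X the same holds if (m_l/m_h)³ stays on one side of Θ.

## 3 Analysis of the textures

We follow the categories of [8]. Row numbers refer to Table 3, which lists the end points of all paths. For every pattern claimed to be viable, the two moduli appear in opposite orders in two of the connected rows, and Lemma 3 applies. Under the bound on Σ, Lemma 1 already excludes every type X equality between the first row and the block, and every type Y zero in the block.

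### Category A (zero at 11)

*Type X.* Since |U_e1|² > 1/2, the triangle cannot close for NO. The category is thus empty in Theorem 2.

For IO the triangle inequality gives s₁₃²/m₃ ≥ c₁₃² cos 2θ₁₂/m₂, so m₃ ≤ 0.07 m₂. Then (6) gives k₁₁² > 0.11 m₂². Let h_p be the squared norm of row p of M. From (4) and h₁ ≥ c₁₃²m₁²,

$$4k_{23}^2\le(k_{22}+k_{33})^2=k_{11}^2+h_2+h_3-h_1\le k_{11}^2+m_3^2+m_2^2-(2c_{13}^2-1)m_1^2<k_{11}^2+0.09\,m_2^2 .$$

Hence k₂₃ < k₁₁, which excludes X(11|11,23). Rows 1 and 2 are joined vertically, with Θ > 1. They realize the pairs (11,12), (11,13) and (11,22), and the mirror gives (11,33).

*Type Y.* By (6), IO is impossible. For NO with m₁ ≥ 9.15 we have

$$|M_{11}|/m_1\ge0.661-0.322\times1.39-0.0241\times5.64>0,$$

so M₁₁ = 0 forces a light spectrum. Lemma 2 then excludes (11,22), (11,23) and (11,33) for all masses.

Next, M₁₁ = 0 gives |α| = m₃ tan²θ₁₃ ≤ 1.28. By (3), |β| ≥ 4.36 and |γ| ≤ 5.87. The block cofactors have moduli |M₁₃|², |M₁₂M₁₃| and |M₁₂|². By (1) and (2),

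$$\frac{|C_{\rm block}|}{m_3}\le\frac{|M_{12}|^2+|M_{13}|^2}{m_3}\le1.28+\frac{|\beta|^2}{49.5},\qquad \frac{|C_{12}|}{m_3},\ \frac{|C_{13}|}{m_3}\ge0.639|\beta|-0.97 .$$

The second bound minus the first is concave in |β| and positive at both 4.36 and 10.21. So all nine equalities between the first row and the block fail.

The triangle here involves neither θ₂₃ nor δ. Row 16 is therefore connected to its mirror image at fixed masses, and this realizes the remaining six patterns.

### Category B (C) (zero at 12)

*Type X.* We first show that **k₁₁ > k₁₃ for a light spectrum**.

By (2), C₁₂ = 0 reads

$$\beta=\kappa(\epsilon-\gamma),\qquad \kappa=s_{13}s/c\le0.183. \tag{10}$$

Multiply M by a phase so that β > 0, and put a = |α| and b = |γ|. By (5) and (10), β < 2.75, so β² < g/2. Hence

$$m_1m_2\le b^2=\tfrac12(m_1^2+m_2^2+g)-\beta^2\le138.7 .$$

It follows that |ε| ≤ b√(m₁m₂)/m₃ ≤ 0.22 b and β ≤ 1.22 κb.

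Set ζ = (1+c²)α + scβ/s₁₃. Expanding (1) gives the identity

$$\frac{k_{11}^2-k_{13}^2}{c_{13}^2}=a^2-\frac{s^2\beta^2+s_{13}^2|\zeta|^2}{1+c^2}-s_{13}^2(c^2-\tan^2\theta_{13})m_3^2+2s_{13}^2\,{\rm Re}(\zeta\lambda_3^*). \tag{11}$$

Since β is real, (10) gives ζ = (1+c²)α − s²γ\* + s²ε\*. Thus |ζ| ≤ √R + s²|ε|, where

$$R=|(1+c^2)\alpha-s^2\gamma^*|^2=4a^2+2s^2g-(1+c^2)s^2|\alpha+\gamma^*|^2 .$$

The last relation in (3) says that β|α+γ\*| = s₁₂c₁₂Δ₂₁, whose square exceeds 1060. With β ≤ 1.22 κb this yields

$$R\le4a^2+2s^2g-29500\,c^2(1+c^2)/b^2 .$$

Now use |ζ|² ≤ 2R + 2s⁴|ε|² and |ζ| ≤ R/20 + 5 + s²|ε|. With (5) we obtain

$$s_{13}^2\Big[\frac{|\zeta|^2}{1+c^2}+2m_3|\zeta|\Big]\le0.16R+15.9,\qquad \frac{s^2\beta^2}{1+c^2}\le0.021\,b^2,\qquad s_{13}^2m_3^2\le64 .$$

Substituting a² = b² − g, the right side of (11) is at least

$$0.339\,b^2+\frac{4720\,c^2(1+c^2)}{b^2}-32.81\,(0.36+0.32s^2)-64c^2-15.9 .$$

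For b² ≤ 138.7 this increases with c². At c² = 0.419 it is at least

$$0.339\,b^2+2806/b^2-60.7\ \ge\ 2\sqrt{0.339\times2806}-60.7\ >\ 0 ,$$

which proves the claim.

Together with Lemma 1, this leaves (11,12), (12,13) and the three block pairs. Rows 3–5 realize all five. Rows 3 and 4 are joined along F₁ at δ = 180°. There A₁/A₂ and A₁/A₃ are monotone in θ₂₃, so m₁ stays between its end values. Rows 3 and 5 are joined vertically, with (m₁/m₃)³ < 0.006 < Θ = 0.064.

If Σ ≤ 64.2, then m₁ < 4.7, m₂ < 9.96 and |ε| < 0.95. Equations (3) and (10) would give

$$32.5<s_{12}c_{12}\Delta_{21}\le\beta(a+b)\le0.183\,(m_2+|\epsilon|)\sqrt{2(m_1^2+m_2^2)}<31.2 .$$

So this zero is impossible under the tighter bound.

For Theorem 1, the pairs (12,22), (12,23) and (12,33) are realized between rows 6 and 7, which are joined vertically with Θ > 1.

*Type Y.* For a light spectrum, Lemma 2 excludes (11,22), (11,23) and (11,33). Rows 17–20 realize the other twelve pairs:

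- Rows 17 and 18 give (11,12), (12,13) and (23,33).
- Rows 18 and 19 give (11,13), (12,23), (13,23), (13,33), (22,23) and (22,33).
- Rows 17 and 20 give (12,22), (13,22) and (12,33).

Each of these rows lies on F₃ or is joined to it vertically. It remains to check that F₃ stays below m₁ = 7.5 between them, that is, that ℓ₁ + ℓ₂ − ℓ₃ > 0 at m₁ = 7.5. This quantity is concave in cos δ and decreases with θ₂₃ at δ = 0 and 180°. Rows 17 and 18 therefore establish it for all δ and all s² ≤ 0.55. On the straight interpolation at δ = 180° from s² = 0.45 to the parameters of row 20, it follows from A₁ > 0.26, A₂ > 0.36 and A₃ < 0.1.

### Category D (F) (zero at 22)

*Type X.* If k₁₁ = k₁₃ ≠ 0, then (4) gives k₁₃ = k₃₃, which Lemma 1 forbids for a light spectrum. The pairs (11,12), (12,13) and the three block pairs remain, and rows 8–10 realize them with Σ < 64.2.

Rows 8 and 9 are joined vertically, with (m₁/m₃)³ < 0.0002 < Θ = 0.0044. Rows 8 and 10 are joined along F₁ at δ = 180°, where m₁ is monotone in θ₂₃ as before.

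For Theorem 1, continue from row 10 along F₁ to δ = 0, where m₁ = 6.29, and then vertically to row 11. On this segment m₂/m₃ > 0.2, so f > 0.241 + 0.087 > A₂ = 0.318. The modulus k₂₂ is the largest of the six in row 8 and the smallest in row 11. All five new patterns are thus viable.

*Type Y.* Lemma 1 excludes this zero for a light spectrum. For Theorem 1, start from row 21 and follow F₂ at δ = 0 to s² = 0.45. This edge exists throughout because A₁ < A₂ < A₁ + A₃. Then go vertically to row 22. Again k₂₂ passes from the largest to the smallest modulus, so all five new patterns are viable.

### Category E (zero at 23)

*Type X.* If k₁₁ = k₁₂ ≠ 0, then (4) gives k₁₃ = k₂₃, which Lemma 1 forbids for a light spectrum. The mirror excludes (11,13).

Rows 12 and 13 are joined vertically, with (m₁/m₃)³ < 0.001 < Θ = 0.0086. They realize (12,13), (22,23) and (23,33). Row 12 is joined to its mirror image along F₁, which gives (22,33). On this edge A₁ < 0.16, A₂ > 0.32 and A₃ > 0.48, so m₁ < 4.3. All four patterns therefore occur with Σ < 64.2.

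For Theorem 1, rows 14 and 15 are joined vertically, with (m₁/m₃)³ > 0.026 > Θ = 0.0095. They realize (11,23), (12,23) and (13,23).

*Type Y.* Lemma 1 excludes this zero for a light spectrum. For Theorem 1, the vertical segment between rows 23 and 24 realizes (11,23), (12,23) and (13,23).

It remains to exclude (22,23) for all masses; the mirror then excludes (23,33). Put G = MM† and N = |M₁₁|² + |M₁₃|². When M₂₃ = 0, direct multiplication and Lagrange's identity give

$$|C_{23}|=|M_{12}M_{13}|=|G_{23}|,\qquad |C_{22}|^2=NG_{33}-|G_{13}|^2 .$$

Suppose |C₂₂| = |C₂₃|, so that NG₃₃ = |G₂₃|² + |G₁₃|². Cauchy–Schwarz gives |M₁₁|√N + |M₁₃M₁₂| ≤ √(NG₁₁). Hence

$$|M_{11}|\le\sqrt{G_{11}}-\sqrt{G_{33}}\;\frac{|G_{23}|}{\sqrt{|G_{23}|^2+|G_{13}|^2}} .$$

For p ≠ q we have G_pq = Δ₃₂U_p3U\*_q3 − Δ₂₁U_p1U\*_q1. Also Δ₂₁/|Δ₃₂| ≤ 0.0324, |U_μ1U_τ1| ≤ 0.17 and |U_e1U_τ1| ≤ 1/2. Thus |G₂₃| ≥ 0.474|Δ₃₂| and |G₁₃| ≤ 0.134|Δ₃₂|, and

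$$|M_{11}|\le\sqrt{G_{11}}-0.962\sqrt{G_{33}} . \tag{12}$$

Measure masses in units of m₂ for the rest of the argument.

For NO, (7) gives m₃ ≤ 1.07, and hence m₁ > 0.99. Then (6) gives |M₁₁| > 0.31. But G₃₃ > G₁₁, so (12) gives |M₁₁| < 0.05, a contradiction.

For IO we have |α| ≤ |γ|, |β| ≤ 0.935 and |γ| ≥ cos 2θ₁₂ ≥ 0.356. By (1), M₂₃ = 0 implies

$$c_{13}^2\,(|\gamma|-m_3)\le\frac{|s^2-c^2|\,s_{13}}{sc}\,|\beta|\le0.0514,$$

so m₃ ≥ 0.303. With y = 1 − m₃², Table 1 gives G₁₁ ≤ 1 − 0.039y and G₃₃ ≥ 1 − 0.586y. The resulting bound in (12) increases with y. There are two cases.

- For 0.303 ≤ m₃ ≤ 0.4, (12) gives |M₁₁| < 0.325, while (6) gives |M₁₁| > 0.326.
- For m₃ ≥ 0.4, (12) gives |M₁₁| < 0.30, while (6) gives |M₁₁| > 0.31.

Both are contradictions.

### Counting

List the categories in the order A, B and C, D and F, E. The viable new patterns number 4 + 10 + 10 + 5 = 29 for type X and 2 + 10 + 10 + 3 = 25 for type Y. This proves Theorem 1.

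For Σ ≤ 72 the viable patterns number 0 + 10 + 10 + 4 = 24 for type X and 6 + 24 + 0 + 0 = 30 for type Y. For Σ ≤ 64.2, type X loses exactly Categories B and C, which leaves 14. This proves Theorem 2. ∎

## 4 Summary and Conclusion

There are 180 mixed hybrid textures rather than 120, and all but six of the added ones can fit the oscillation data. The bound Σ ≤ 0.072 eV leaves exactly 54 of the 180. It removes 74 of the 106 patterns found viable in [8], including all the type X patterns for which near-maximal CP violation was predicted there. Of the survivors, 22 were absent from that list. We have counted patterns as in [8], although (4) shows that a few of them describe the same matrices.

The results have the following limits.

- Viability refers to the separate 3σ ranges, not to a joint likelihood. Three type Y patterns and their mirror images were realized using row 20, which lies near the ends of those ranges.
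- The IO solutions in Theorem 1 use a free δ, although current IO fits restrict it.
- The cosmological bounds depend on the model and prior. With the prior Σ > 0.059 eV the bound of [2] relaxes to 0.113 eV, and Theorem 2 does not cover that range.
- For Σ ≤ 0.0642 eV we have not determined which of the 30 type Y patterns remain.

Realizing the surviving textures by flavor symmetries remains open.

**Table 2.** The viable equalities for Σ ≤ 0.072 eV. "Block" stands for the three pairs (22,23), (22,33) and (23,33).

| Zero | Type X | Type Y |
|---|---|---|
| 11 (A) | none | (11,12), (11,13), (12,13), block |
| 12 (B) | (11,12), (12,13), block | all except (11,22), (11,23), (11,33) |
| 13 (C) | (11,13), (12,13), block | all except (11,22), (11,23), (11,33) |
| 22 (D) | (11,12), (12,13), block | none |
| 33 (F) | (11,13), (12,13), block | none |
| 23 (E) | (12,13), block | none |

In the labels of [8], the old survivors of type X are B₈–B₁₀, C₈–C₁₀, D₁, D₅, D₁₀, F₂, F₅, F₁₀, E₅ and E₁₀. Those of type Y are A₁, A₄–A₆, B₁–B₄, B₈–B₁₀, C₁ and C₅–C₁₀. We read B₂ as the pair (13,22), as its listed phase factor and mirror partner require.

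**Table 3.** End points of the paths, with s₁₂ = 0.55, s₁₃ = 0.15, Δ₂₁ = 75 and Δ₃₁ (NO) or Δ₂₃ (IO) equal to 2500. Row 20 instead has s₁₂² = 0.32, s₁₃² = 0.021, Δ₂₁ = 76 and Δ₃₁ = 2480. Angles are in degrees and φ₃ = 0. In rows with phases 0 or 180 the triangle is flat, and m₀ is the rounded root of (8). In the other rows m₀ is exact and the phases follow from the law of cosines. Each modulus is the three-term sum (8), in meV for type X and eV⁻¹ for type Y. Equation (4) provides a check on each row.

| Row | Zero | Order | s² | δ | m₀ | φ₁, φ₂ | k₁₁ | k₁₂ | k₁₃ | k₂₂ | k₂₃ | k₃₃ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 1 | X 11 | IO | 0.45 | 180 | 2.842 | 180, 0 | 18.76 | 31.3 | 32.7 | 18.88 | 8.10 | 3.48 |
| 2 | X 11 | IO | 0.45 | 180 | 1.139 | 180, 180 | 48.3 | 5.29 | 5.34 | 27.4 | 24.8 | 22.4 |
| 3 | X 12 | NO | 0.55 | 180 | 7.013 | 180, 180 | 6.94 | 7.72 | 4.45 | 22.3 | 29.4 | 17.0 |
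| 4 | X 12 | NO | 0.45 | 180 | 8.147 | 180, 180 | 7.93 | 7.22 | 5.45 | 16.0 | 29.9 | 22.5 |
| 5 | X 12 | NO | 0.55 | 180 | 8.8 | 49.1, 45.7 | 10.4 | 4.24 | 5.36 | 31.3 | 21.3 | 26.8 |
| 6 | X 12 | IO | 0.45 | 0 | 6.985 | 0, 180 | 19.1 | 35.0 | 29.2 | 0.95 | 14.3 | 12.0 |
| 7 | X 12 | IO | 0.45 | 0 | 100 | 21.6, 29.2 | 111 | 2.23 | 9.26 | 104 | 24.7 | 102 |
| 8 | X 22 | NO | 0.55 | 180 | 1.391 | 180, 0 | 2.77 | 2.22 | 8.23 | 30.2 | 21.4 | 24.5 |
| 9 | X 22 | NO | 0.55 | 180 | 2.361 | 0, 180 | 0.08 | 9.08 | 1.27 | 23.6 | 27.2 | 19.7 |
| 10 | X 22 | NO | 0.45 | 180 | 1.738 | 180, 0 | 2.55 | 1.27 | 8.56 | 25.8 | 21.6 | 28.7 |
| 11 | X 22 | NO | 0.45 | 0 | 100 | 126.4, −142.1 | 71.4 | 52.8 | 46.8 | 9.65 | 90.8 | 30.6 |
| 12 | X 23 | NO | 0.45 | 0 | 2.817 | 0, 180 | 0.35 | 1.04 | 9.23 | 19.8 | 27.2 | 23.6 |
| 13 | X 23 | NO | 0.45 | 0 | 4.3 | 111.4, −54.2 | 1.78 | 8.39 | 4.82 | 23.5 | 22.7 | 29.2 |
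| 14 | X 23 | NO | 0.55 | 0 | 15.60 | 180, 0 | 4.18 | 16.6 | 5.51 | 29.3 | 21.8 | 29.5 |
| 15 | X 23 | NO | 0.55 | 0 | 100 | 40.4, −16.8 | 90.2 | 33.9 | 28.3 | 100 | 10.6 | 101 |
| 16 | Y 11 | NO | 0.45 | 0 | 6.310 | 180, 0 | 80.0 | 95.0 | 65.5 | 0.07 | 1.54 | 34.6 |
| 17 | Y 12 | NO | 0.55 | 0 | 6.741 | 0, 180 | 74.6 | 79.1 | 75.1 | 19.6 | 18.1 | 17.2 |
| 18 | Y 12 | NO | 0.55 | 180 | 7.453 | 180, 0 | 65.2 | 58.0 | 83.3 | 34.2 | 2.84 | 4.07 |
| 19 | Y 12 | NO | 0.45 | 270 | 8.8 | −22.7, 48.1 | 88.7 | 44.9 | 29.3 | 24.8 | 48.1 | 31.4 |
| 20 | Y 12 | NO | 0.445 | 180 | 8.9 | 109.0, 30.2 | 83.4 | 37.2 | 45.7 | 46.7 | 31.0 | 38.1 |
| 21 | Y 22 | IO | 0.55 | 0 | 3.633 | 0, 180 | 14.1 | 17.1 | 40.1 | 147 | 138 | 114 |
| 22 | Y 22 | IO | 0.45 | 0 | 100 | 126.1, −142.2 | 6.40 | 4.73 | 4.18 | 0.87 | 8.11 | 2.74 |
| 23 | Y 23 | IO | 0.55 | 0 | 21.10 | 180, 0 | 6.21 | 17.3 | 7.04 | 26.1 | 19.6 | 27.3 |
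| 24 | Y 23 | IO | 0.55 | 0 | 100 | 40.9, −16.9 | 8.06 | 3.06 | 2.54 | 8.98 | 0.97 | 9.02 |
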